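\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Set}{\mathcal{S}}
\newcommand{\Gs}{\mathcal{G}^*}
\newcommand{\Yg}{\mathcal{Y}_{\mathrm{gen}}}
\newcommand{\Ys}{\mathcal{Y}_{\mathrm{sp}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Uniqueness and the Specialization Threshold\\ in Recommender Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Producers who compete for personalized recommendations may all create the same kind of content, or they may \emph{specialize}. Jagadeesan, Garg, and Steinhardt modeled this choice as a game with production cost $\|p\|^\beta$. They showed that a single-genre symmetric equilibrium exists exactly when $\beta$ is at most a threshold $\beta^*$. For general users, their theorem leaves open what the other equilibria look like.

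We prove that in every market, for every $\beta$, all symmetric equilibria give each user the same distribution of values and give producers the same profit. It follows that $\beta^*$ is a sharp phase transition: no symmetric equilibrium specializes below it, and every Nash equilibrium specializes above it. These results hold for arbitrary users, norms, and numbers of producers, without smoothness assumptions. We then ask whether symmetry can also be dropped below the threshold. It can with two producers. With any larger number it cannot: for every $\beta>1$, we construct a market with $\beta<\beta^*$ that has a specialized asymmetric equilibrium.
\end{abstract}

\section{Introduction}

A recommender system determines which content reaches which user, and so it influences which content gets made. Jagadeesan, Garg, and Steinhardt \cite{JGS} study this effect in a game with $N$ users and $P$ producers. Users and content are nonnegative vectors, and each user is shown the content with which it has the largest inner product. A producer earns the number of users it wins and pays $\|p\|^\beta$ for its content $p$. The direction of $p$ is its \emph{genre}, and an equilibrium is \emph{specialized} if more than one genre appears.

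The main theorem of \cite{JGS} identifies a threshold $\beta^*$, depending only on the users and the norm, such that a single-genre symmetric equilibrium \emph{exists} if and only if $\beta\le\beta^*$. This does not say that a market below the threshold will be unspecialized, since the market could settle on another equilibrium. Other symmetric equilibria are excluded in \cite[Theorem 2]{JGS} for two equally sized populations, the Euclidean norm, and twice continuously differentiable value distributions. The extension to general users is posed there as an open direction, and asymmetric equilibria are not analyzed. We therefore ask:
\begin{quote}
\emph{Do the users and the costs determine the outcome of the market? In particular, does $\beta^*$ decide whether every equilibrium is specialized?}
\end{quote}

\paragraph{Uniqueness in every market.} We show that all symmetric equilibria of a market induce the same distribution of values for each user, and the same profit (Theorem~\ref{thm:unique}). This holds on both sides of the threshold, including in markets where no equilibrium is known in closed form. The symmetric equilibria are exactly the cheapest ways to deliver these distributions.

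\paragraph{A sharp phase transition.} For $\beta<\beta^*$, every symmetric equilibrium is single-genre, and its genre maximizes the users' Nash welfare. For $\beta>\beta^*$, no Nash equilibrium is single-genre, whether or not it is symmetric. We also describe all symmetric equilibria at $\beta=\beta^*$ (Theorem~\ref{thm:phase}). Two other features of the examples in \cite{JGS}, infinitely many genres and positive profit above the threshold, do not extend to general markets (Proposition~\ref{prop:three}).

\paragraph{The role of symmetry.} The strongest statement one could hope for is that \emph{every} Nash equilibrium is single-genre when $\beta<\beta^*$. We show that this holds for all markets with $P$ producers if and only if $P=2$ (Theorem~\ref{thm:asym}). For $P\ge3$, there are markets strictly below the threshold with an equilibrium in which nobody creates the Nash welfare genre.

\paragraph{Technical tools.} Uniqueness rests on an inequality for powers of distribution functions (Lemma~\ref{lem:mono}), which makes the game monotone one user at a time. The inequality is strict for $P\ge3$ and is an identity for $P=2$, where we use a scaling deviation instead. For the counterexample, we first design the strategies and then build a norm that supports them.

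\subsection{Related Work}

\paragraph{Competition among content producers.} The closest work is \cite{JGS}, from which we take the model, the threshold, the single-genre equilibrium, and the idea of analyzing an equilibrium through its one-dimensional marginals. Golrezaei, Hajiaghayi, and Shin \cite{GHS} prove uniqueness of the symmetric equilibrium under general rank-based recommendation policies. Their content is a scalar, so genres do not arise. Hron et al.\ \cite{HKJKD} and Acharya et al.\ \cite{AVWZ} study vector-valued content under other recommendation rules and producer objectives.

\paragraph{All-pay auctions and multi-battle contests.} With one user, the game is an all-pay auction, whose equilibria were classified by Baye, Kovenock, and de Vries \cite{BKV}. Our counterexample perturbs one of their asymmetric equilibria. With many users, the game resembles Colonel Blotto, where uniqueness of marginals is known in several settings with an additive budget \cite{Rob,Jay}. Our costs need not be additive across users. It is well known that two-player contests are strategically zero-sum, so that their equilibria are interchangeable \cite{KP,FKL}. Kuang and Lu \cite{KL} combine this fact with a quadratic form to prove uniqueness in two-player Tullock majority contests, and our argument for $P=2$ has the same outline.

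\paragraph{Monotone games.} Proving uniqueness by adding the equilibrium inequalities of two candidate solutions is the method of Rosen \cite{Ros} and of Lasry and Lions \cite{LL}. Blanchet and Carlier \cite{BC} use it, together with optimal transport, in games with a continuum of players. We show that it applies to symmetric equilibria of the producer game.

\section{Model and Preliminaries}\label{sec:model}

A \emph{market} consists of users $u_1,\dots,u_N\in\bR^D_{\ge0}\setminus\{0\}$, a number $P\ge2$ of producers, a norm $\|\cdot\|$ on $\bR^D$, and an exponent $\beta\ge1$. Each producer chooses content $p\in\bR^D_{\ge0}$, whose \emph{value} to user $i$ is $\ip{u_i}{p}$. Let $\U$ be the matrix with rows $u_i$, so that $\U p$ is the vector of values. Each user goes to a producer offering the highest value, with ties broken uniformly. A producer's profit is the expected number of users it wins minus $\|p\|^\beta$.

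\subsection{Equilibria and genres}

A profile $(\mu_1,\dots,\mu_P)$ of distributions over content is a \emph{Nash equilibrium} if, for each $j$, $\mu_j$-almost every $p$ is a best response to the other producers.\footnote{In \cite{JGS}, every point of the support must be a best response. The two definitions agree for symmetric equilibria by Lemma~\ref{lem:reg}, and the equilibria we construct satisfy both.} Content with $\|p\|^\beta>N$ is worse than $p=0$, so equilibrium strategies have compact support. We call $\mu$ a \emph{symmetric equilibrium} if $(\mu,\dots,\mu)$ is a Nash equilibrium. Every market has one \cite[Proposition 2]{JGS}.

A profile is \emph{single-genre} if the value vectors $\U p$ of all producers lie almost surely on one ray from the origin. Otherwise it is \emph{specialized}. When the users span $\bR^D$, this is the definition of \cite{JGS}, applied to all producers. In general it identifies directions that no user can tell apart.

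\subsection{The specialization threshold}

Let $\Set=\{\U p: p\ge0,\ \|p\|\le1\}$. Let $\Set^\beta$ consist of the coordinate-wise $\beta$th powers of points of $\Set$, and let $\bar\Set^\beta$ be its convex hull. By \cite[Theorem 1]{JGS}, a single-genre symmetric equilibrium exists if and only if
\begin{equation}\label{eq:jgs}
\max_{y\in\Set^\beta}\prod_{i=1}^N y_i=\max_{y\in\bar\Set^\beta}\prod_{i=1}^N y_i .
\end{equation}
The threshold $\beta^*\in[1,\infty]$ is the supremum of the exponents $\beta\ge1$ satisfying \eqref{eq:jgs}.

Since $\Set$ is compact and convex and contains a positive vector, the Nash welfare $\sum_i\log z_i$ has a unique maximizer $v$ on $\Set$, and $v$ is positive. Define
\[
\Gs=\{p\ge0:\|p\|=1,\ \U p=v\},\qquad
M_\beta(p)=\bigg(\frac1N\sum_{i=1}^N\Big(\frac{\ip{u_i}{p}}{v_i}\Big)^\beta\bigg)^{1/\beta}.
\]
The set $\Gs$ of \emph{Nash welfare genres} is nonempty and convex. It is a single point if the users span $\bR^D$ or the norm is strictly convex. The following reformulation of \eqref{eq:jgs} is implicit in \cite{JGS}.

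\begin{lemma}\label{lem:threshold}
Let $\gamma\ge1$ be finite.
\begin{enumerate}
\item We have $\gamma\le\beta^*$ if and only if $M_\gamma(p)\le\|p\|$ for all $p\ge0$.
\item If $a\in\Set$ is positive and $\frac1N\sum_i(\ip{u_i}{p}/a_i)^\gamma\le\|p\|^\gamma$ for all $p\ge0$, then $a=v$ and $\gamma\le\beta^*$.
\end{enumerate}
\end{lemma}

\section{How many symmetric equilibria are there?}\label{sec:sym}

We first show that the symmetric outcome is unique (Section~\ref{sec:unique}). We then deduce the phase transition (Section~\ref{sec:phase}) and examine what can happen above it (Section~\ref{sec:three}). Proofs are in Appendix~\ref{app:sym}.

\subsection{Uniqueness of user values and profit}\label{sec:unique}

The \emph{marginals} of a distribution $\mu$ over content are the functions $F_i(t)=\Pr_{p\sim\mu}[\ip{u_i}{p}\le t]$.

\begin{theorem}\label{thm:unique}
In every market, all symmetric equilibria have the same marginals $F_1,\dots,F_N$ and the same profit. A distribution is a symmetric equilibrium if and only if it has these marginals and minimizes $\mathbb{E}\|p\|^\beta$ among all distributions that do.
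\end{theorem}

In particular, the value of the content recommended to user $i$ has distribution function $F_i^P$ at every symmetric equilibrium. User welfare and producer profit are therefore functions of the market, and can be compared across markets without selecting among symmetric equilibria.

\paragraph{Proof techniques for Theorem~\ref{thm:unique}.} We first derive the regularity that we need from the equilibrium condition.

\begin{lemma}\label{lem:reg}
Let $\mu$ be a symmetric equilibrium with marginals $F_i$. Then each $F_i^{P-1}$ is Lipschitz on $\bR$. The profit of content $p$ against $\mu$ is
\begin{equation}\label{eq:Phi}
\Phi(p)=\sum_{i=1}^N F_i(\ip{u_i}{p})^{P-1}-\|p\|^\beta ,
\end{equation}
and every point in the support of $\mu$ maximizes $\Phi$.
\end{lemma}

When we add the equilibrium inequalities of two symmetric equilibria, the costs cancel and one term remains for each user. The next lemma shows that all of these terms have the same sign.

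\begin{lemma}\label{lem:mono}
Let $F,\tilde F$ be continuous distribution functions and let $n\ge1$ be an integer. Then
\[
\int(F^n-\tilde F^n)\,d(F-\tilde F)\le0 .
\]
If $n\ge2$, equality holds only when $F=\tilde F$.
\end{lemma}

Taking $n=P-1$ settles the case $P\ge3$. For $P=2$, we learn only that each equilibrium is a best response to the other. We then compare the two first-order conditions for rescaling $p$, which gives a weighted $L^2$ identity for the difference of the densities.

\subsection{The phase transition}\label{sec:phase}

\begin{theorem}\label{thm:phase}
The following hold in every market.
\begin{enumerate}
\item If $\beta<\beta^*$, then $\mu$ is a symmetric equilibrium if and only if $p/\|p\|\in\Gs$ almost surely and
\begin{equation}\label{eq:quality}
\Pr_{p\sim\mu}[\|p\|\le q]=(q^\beta/N)^{1/(P-1)}\qquad(0\le q\le N^{1/\beta}).
\end{equation}
Thus every symmetric equilibrium is single-genre. There is exactly one if the users span $\bR^D$ or the norm is strictly convex.
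\item If $\beta=\beta^*$, then $\mu$ is a symmetric equilibrium if and only if $M_\beta(p)=\|p\|$ almost surely and each $\ip{u_i}{p}/v_i$ has the distribution in \eqref{eq:quality}.
\item If $\beta>\beta^*$, then every Nash equilibrium, symmetric or not, is specialized.
\end{enumerate}
In the first two cases, every symmetric equilibrium has zero profit.
\end{theorem}

The boundary case must be treated separately. For two orthogonal users with the Euclidean norm, single-genre and specialized equilibria coexist at $\beta=\beta^*=2$ \cite[Proposition 5]{JGS}. Part 2 shows that users and producers fare equally well in both.

\subsection{Specialization without profit}\label{sec:three}

Theorem~\ref{thm:unique} lets us draw conclusions about all symmetric equilibria from a single one. We use this to show that a market above the threshold need not have positive profit or infinitely many genres.

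\begin{proposition}\label{prop:three}
Let $P\ge2$ and $\beta>1$, and choose $a\in(0,1)$ with $a^{\beta/(P-1)}\ge1/2$. Consider the users $(a,1,1)$, $(1,a,1)$, $(1,1,a)$ with the $\ell_1$ norm. Then $\beta^*=1<\beta$, and every symmetric equilibrium has exactly three genres and zero profit.
\end{proposition}

This does not conflict with \cite[Theorem 2]{JGS}, which excludes finitely many genres above the threshold for two populations, Euclidean costs, and smooth quality distributions.

\section{Does the threshold govern asymmetric equilibria?}\label{sec:asym}

Theorem~\ref{thm:phase} needs no symmetry above the threshold. Below it, the answer depends on the number of producers.

\begin{theorem}\label{thm:asym}
\leavevmode
\begin{enumerate}
\item If $P=2$, then $(\mu_1,\mu_2)$ is a Nash equilibrium if and only if $\mu_1$ and $\mu_2$ are both symmetric equilibria. In particular, every Nash equilibrium is single-genre when $\beta<\beta^*$.
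\item For every $P\ge3$ and $\beta>1$, there is a norm on $\bR^6$ such that the market with users $e_1,\dots,e_6$ has $\beta<\beta^*$ and has a specialized Nash equilibrium. In this equilibrium, no producer creates the Nash welfare genre.
\end{enumerate}
\end{theorem}

Although $\beta^*$ does not depend on $P$, a third producer can thus change whether specialization is possible.

\paragraph{Proof techniques for Theorem~\ref{thm:asym}.} Part 1 follows from the zero-sum structure. For part 2, we start from the additive cost $\sum_ip_i^\beta$, under which the game splits into six all-pay auctions. Two \emph{generalists} compete for all users. A \emph{specialist} occasionally competes for the first three, and only with high values.

We perturb the marginals so that the specialist's chance of winning a user is slightly concave in $p_i^\beta$. By coupling its three values suitably, the specialist then earns strictly more than the additive cost, so it can afford an inefficient genre. Each generalist always offers widely separated values to the last three users, which prevents the specialist from profitably imitating it. These two facts leave room for a new genre that has higher Nash welfare than any genre in use but attracts no unilateral deviation. Appendix~\ref{app:asym} gives the details.

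\section{Discussion and Future Directions}

For symmetric equilibria, the users and costs determine each user's outcome and the producers' profit, and $\beta^*$ separates homogeneous markets from specialized ones. For asymmetric equilibria, the same is true with two producers, but the threshold can fail to prevent specialization once there are three.

Our counterexample uses a purpose-built norm and guarantees only a small gap between $\beta$ and $\beta^*$. We do not know whether asymmetric specialization below the threshold can occur for the Euclidean norm, for $\beta=1$, or when $\beta^*/\beta$ is large. A second direction concerns profit. By Theorem~\ref{thm:unique}, whether symmetric profit is positive is a property of the market. Theorem~\ref{thm:phase} and Proposition~\ref{prop:three} show that $\beta>\beta^*$ is necessary for this but not sufficient, and an exact criterion remains to be found.

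\appendix

\section{Proofs for Section~\ref{sec:model}}

\begin{proof}[Proof of Lemma~\ref{lem:threshold}]
The point $(v_i^\gamma)_i$ maximizes the concave function $\sum_i\log y_i$ on $\Set^\gamma$. By the first-order condition, it also maximizes this function on $\bar\Set^\gamma$ if and only if $\sum_iy_i/v_i^\gamma\le N$ throughout $\bar\Set^\gamma$. This inequality is linear, so it suffices to check it on $\Set^\gamma$. Hence \eqref{eq:jgs} holds at $\gamma$ if and only if $M_\gamma(p)\le\|p\|$ for all $p\ge0$. It holds at $\gamma=1$ because $\Set$ is convex. Since $M_\gamma(p)$ is continuous and nondecreasing in $\gamma$, part 1 follows.

For part 2, the AM--GM inequality gives $\prod_iz_i\le\prod_ia_i$ for all $z\in\Set$. Thus $a=v$, and part 1 applies.
\end{proof}

\section{Proofs for Section~\ref{sec:sym}}\label{app:sym}

\subsection{Proofs of Lemmas~\ref{lem:reg} and \ref{lem:mono}}

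\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Let $w_i(t)$ be the probability of winning user $i$ with value $t$ against $\mu$. This function is nondecreasing. Replacing $p$ by $p+\delta u_i/\|u_i\|_2^2$ raises the value to user $i$ by $\delta$ and lowers no other value. For $p$ in the compact support of $\mu$ and $\delta\in[0,1]$, it raises the cost by at most $L\delta$, for some constant $L$. Thus any best response $p$ in the support, with $t=\ip{u_i}{p}$, satisfies
\begin{equation}\label{eq:lip}
w_i(t+\delta)-w_i(t)\le L\delta\qquad(0\le\delta\le1).
\end{equation}

Suppose that $F_i$ has an atom of mass $m>0$ at $t$. Then some best response in the support has value $t$. The left side of \eqref{eq:lip} is at least $(1-1/P)m^{P-1}$ for every $\delta>0$, a contradiction. So $F_i$ is continuous, $w_i=F_i^{P-1}$, and \eqref{eq:Phi} holds. As $\Phi$ is continuous, every point in the support of $\mu$ maximizes it. Therefore \eqref{eq:lip} holds for every $t$ in the support of $dF_i$.

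Now let $s<t\le s+1$ with $F_i(s)<F_i(t)$, and let $s'$ be the smallest point of that support in $[s,t]$. Then $F_i(s')=F_i(s)$, so $F_i(t)^{P-1}-F_i(s)^{P-1}\le L(t-s')\le L(t-s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Put $A=(F+\tilde F)/2$ and $E=(F-\tilde F)/2$. The binomial theorem gives
\[
\int(F^n-\tilde F^n)\,d(F-\tilde F)=4\sum_{k\text{ odd}}\binom nk\int A^{n-k}E^k\,dE .
\]
Both $A$ and $E$ are continuous and of bounded variation, and $E$ vanishes at $\pm\infty$. So a term with $k=n$ is zero. For odd $k<n$, integration by parts gives
\[
\int A^{n-k}E^k\,dE=-\frac{n-k}{k+1}\int A^{n-k-1}E^{k+1}\,dA\le0 .
\]
If $n\ge2$ and the sum vanishes, then the term $k=1$ gives $\int A^{n-2}E^2\,dA=0$. Since $A>0$ almost everywhere with respect to $dA$, the continuous function $E$ vanishes on the support of $dA$. It is constant on each complementary interval, so it vanishes everywhere.
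\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}

\begin{proof}
Let $\mu,\tilde\mu$ be symmetric equilibria, with marginals $F_i,\tilde F_i$ and profit functions $\Phi,\tilde\Phi$ as in \eqref{eq:Phi}. The equilibrium conditions say that
\begin{equation}\label{eq:two}
\int\Phi\,d(\mu-\tilde\mu)\ge0\qquad\text{and}\qquad\int\tilde\Phi\,d(\tilde\mu-\mu)\ge0 .
\end{equation}
The sum of the two left sides is
\[
\sum_{i=1}^N\int\big(F_i^{P-1}-\tilde F_i^{P-1}\big)\,d(F_i-\tilde F_i).
\]
Each summand is nonpositive by Lemmas~\ref{lem:reg} and \ref{lem:mono}. Hence every summand is zero, and both inequalities in \eqref{eq:two} are equalities. If $P\ge3$, Lemma~\ref{lem:mono} gives $F_i=\tilde F_i$ for all $i$.

Suppose that $P=2$. Equality in \eqref{eq:two} means that, under either $\mu$ or $\tilde\mu$, almost every $p$ maximizes both $\Phi$ and $\tilde\Phi$. By Lemma~\ref{lem:reg}, $F_i$ and $\tilde F_i$ are Lipschitz, with bounded densities $f_i$ and $\tilde f_i$. The value $\ip{u_i}{p}$ is thus absolutely continuous under either distribution, and both $F_i$ and $\tilde F_i$ are almost surely differentiable at it. For such $p$, the functions $\lambda\mapsto\Phi(\lambda p)$ and $\lambda\mapsto\tilde\Phi(\lambda p)$ have derivative zero at $\lambda=1$. Subtracting these derivatives gives
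\[
\sum_{i=1}^N\ip{u_i}{p}\,(f_i-\tilde f_i)(\ip{u_i}{p})=0
\]
almost surely under both $\mu$ and $\tilde\mu$. Integrating against $\mu-\tilde\mu$ yields
\[
\sum_{i=1}^N\int_0^\infty t\,\big(f_i(t)-\tilde f_i(t)\big)^2\,dt=0 .
\]
So $F_i=\tilde F_i$ in this case too. It follows that $\Phi=\tilde\Phi$, and both equilibria have profit $\max\Phi$.

Finally, let $\nu$ be any distribution with these marginals. The profit function against $\nu$ is $\Phi$, and
\[
\int\Phi\,d\nu=\sum_i\int F_i^{P-1}\,dF_i-\mathbb{E}_\nu\|p\|^\beta=\frac NP-\mathbb{E}_\nu\|p\|^\beta .
\]
Thus $\mathbb{E}_\nu\|p\|^\beta\ge N/P-\max\Phi$, with equality exactly when $\nu$ is a symmetric equilibrium. The bound is attained because a symmetric equilibrium exists.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:phase}}

\begin{proof}[Proof of parts 1 and 2]
Let $\beta\le\beta^*$. Suppose that each $\ip{u_i}{p}/v_i$ has distribution \eqref{eq:quality} under $\mu$. The profit function against $\mu$ is
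\begin{equation}\label{eq:PhiStar}
\Phi(p)=\sum_{i=1}^N\min\Big\{1,\frac{\ip{u_i}{p}^\beta}{Nv_i^\beta}\Big\}-\|p\|^\beta\le M_\beta(p)^\beta-\|p\|^\beta\le0,
\end{equation}
by Lemma~\ref{lem:threshold}. The first inequality is $\mu$-almost surely an equality, and $\Phi(0)=0$. So $\mu$ is a symmetric equilibrium if and only if $M_\beta(p)=\|p\|$ almost surely, and in that case its profit is zero.

Any distribution of the form described in part 1 meets these conditions. By Theorem~\ref{thm:unique}, every symmetric equilibrium therefore has these marginals. This proves part 2, the sufficiency in part 1, and the claim about profit.

Now let $\beta<\beta^*$, and fix a finite $\gamma\in(\beta,\beta^*]$. At any symmetric equilibrium, almost surely $p\ne0$ and
\[
\|p\|=M_\beta(p)\le M_\gamma(p)\le\|p\| .
\]
Equality in the power mean inequality forces $\ip{u_i}{p}/v_i=\|p\|$ for every $i$. Thus $p/\|p\|\in\Gs$, and $\|p\|$ has distribution \eqref{eq:quality}.
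\end{proof}

For part 3 we use the following consequence of \cite[Theorem 1]{BKV}. Consider an all-pay auction with $P\ge2$ bidders who each value the prize at $1$. In every Nash equilibrium, all bidders have expected payoff zero, and at least two of them randomize continuously with support $[0,1]$.

\begin{proof}[Proof of part 3]
Consider a Nash equilibrium whose value vectors lie on the ray through $a\in\bR^N_{\ge0}$. We show that $\beta\le\beta^*$.

No user can receive value zero from all producers almost surely, since an arbitrarily cheap perturbation would then gain $1-1/P$. So $a$ is positive and lies in $\U\bR^D_{\ge0}$. Let $p^\circ\ge0$ have minimal norm subject to $\U p^\circ=a$, and rescale so that $\|p^\circ\|=1$. Then $a\in\Set$, and a best response with value vector $sa$ has norm $s$.

All users therefore rank the producers by the bids $x_j=\|p_j\|^\beta/N$. Each producer's profit is $N$ times its payoff in the all-pay auction with these bids, and it can make any bid by scaling $p^\circ$. So the bids form an equilibrium of that auction.

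Choose a producer whose bid has support $[0,1]$, and let $w(x)$ be its probability of winning with bid $x$. Its payoff is zero, so $w(x)=x$ on a dense subset of $[0,1]$. By monotonicity, $w(x)\ge x$ on $[0,1)$. For any $p\ge0$ and small $\lambda>0$, deviating to $\lambda p$ then earns at least
\[
\lambda^\beta\bigg(\frac1N\sum_{i=1}^N\Big(\frac{\ip{u_i}{p}}{a_i}\Big)^\beta-\|p\|^\beta\bigg).
\]
This must be nonpositive, so $\beta\le\beta^*$ by Lemma~\ref{lem:threshold}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:three}}

\begin{proof}
On the unit simplex the three values sum to $2+a$, so $v_i=(2+a)/3$. For $\gamma>1$ we have $M_\gamma(e_1)>M_1(e_1)=1$, and hence $\beta^*=1$.

Let $\rho=a^{\beta/(P-1)}\in[1/2,1)$. Define $n_0=3/2$ and $n_k=3/2-n_{k-1}/(2\rho)$. By induction, $0\le n_k\le3/2$. Let $n(q)=n_k$ on $(\rho^{k+1},\rho^k]$, and let $n=0$ outside $(0,1]$. Then
\begin{equation}\label{eq:mix}
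\frac23\,n(q)+\frac1{3\rho}\,n(q/\rho)=1\qquad(0<q\le1).
\end{equation}
Integrating shows that $n$ is a probability density. Draw $Q$ from it, draw $K\in\{1,2,3\}$ uniformly and independently, and let $\mu$ be the law of $TQ^{(P-1)/\beta}e_K$, where $T^\beta=2+a^\beta$.

The value to each user is $TQ^{(P-1)/\beta}$ with probability $2/3$ and $T(\rho Q)^{(P-1)/\beta}$ with probability $1/3$. By \eqref{eq:mix}, $F_i(t)^{P-1}=(t/T)^\beta$ on $[0,T]$. Hence
\[
\Phi(p)\le T^{-\beta}\sum_i\ip{u_i}{p}^\beta-\|p\|_1^\beta,
\]
with equality on the support of $\mu$. Since $\U$ is invertible, $\sum_i\ip{u_i}{p}^\beta$ is strictly convex on the simplex, and it equals $T^\beta$ at the vertices. So the right side is nonpositive and vanishes exactly on the coordinate axes. Thus $\mu$ is a symmetric equilibrium with zero profit.

By Theorem~\ref{thm:unique}, every symmetric equilibrium has zero profit and the same $\Phi$, so it is supported on the axes. If it omitted axis $k$, then almost surely $\ip{u_k}{p}=\|p\|_1\ge\ip{u_i}{p}$ for all $i$. The three marginals are equal, so equality would hold almost surely. This forces $p=0$, a contradiction.
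\end{proof}

\section{Proofs for Section~\ref{sec:asym}}\label{app:asym}

\subsection{Two producers}

\begin{proof}[Proof of Theorem~\ref{thm:asym}, part 1]
For compactly supported $\mu,\nu$, let $W(\mu,\nu)$ be the expected number of users that $\mu$ wins against $\nu$, and put
\[
V(\mu,\nu)=W(\mu,\nu)-N/2-\mathbb{E}_\mu\|p\|^\beta+\mathbb{E}_\nu\|p\|^\beta .
\]
Then $V(\mu,\nu)=-V(\nu,\mu)$, and the best responses to $\nu$ are the maximizers of $V(\cdot,\nu)$. At a Nash equilibrium, $V(\mu_1,\mu_2)\ge V(\mu_2,\mu_2)=0$, and likewise $V(\mu_2,\mu_1)\ge0$. So both are zero, and $V(\mu,\mu_j)\le0=V(\mu_j,\mu_j)$ for all $\mu$ and $j=1,2$. Thus each $\mu_j$ is a symmetric equilibrium.

Conversely, two symmetric equilibria have the same profit function by Theorem~\ref{thm:unique}, so each is a best response to the other. The last assertion follows from Theorem~\ref{thm:phase}.
\end{proof}

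\subsection{Three or more producers}

We now prove part 2 of Theorem~\ref{thm:asym}. Fix $\beta>1$, and split the users into $I=\{1,2,3\}$ and $J=\{4,5,6\}$. We describe content by its \emph{levels} $y_i=p_i^\beta$, so that user $i$ goes to the producer with the highest $y_i$. Throughout, $\eps>0$ is sufficiently small in terms of $\beta$, and constants in $O(\cdot)$ depend only on $\beta$.

\paragraph{Step 1: two auxiliary functions.} On $[1/4,1]$, let $G$ solve
\begin{equation}\label{eq:ode}
tG'(t)-G(t)=\eps\Big(\frac9{10}-f(t)\Big),\qquad f(t):=\frac t{\sqrt{G(t)}},\qquad G(1)=1 .
\end{equation}
For $\eps=0$ the solution is $G(t)=t$. By smooth dependence on parameters, the solution exists for small $\eps$ and satisfies, in $C^2[1/4,1]$,
\begin{equation}\label{eq:expand}
G(t)=t+\eps h(t)+O(\eps^2),\qquad h(t)=\tfrac1{10}(1-\sqrt t)(11\sqrt t-9).
\end{equation}
Here $h$ is the solution of $th'-h=9/10-\sqrt t$ with $h(1)=0$. It follows that $f(t)=\sqrt t+O(\eps)$ in $C^1$. So $f$ is strictly increasing, $f(1)=1$, and $f(b)=4/5$ at a unique point $b=16/25+O(\eps)$.

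Extend $G$ to $[0,1/4]$ linearly with $G(0)=0$. Extend it to $[1,\infty)$ by its tangent at $1$, which has slope $1-\eps/10$. The extended function has the following properties.
\begin{itemize}
\item[(G1)] $G$ is concave on $[1/4,\infty)$. Indeed, differentiating \eqref{eq:ode} gives $tG''=-\eps f'<0$ on $[1/4,1]$.
\item[(G2)] $G(t)\le t$ outside $[1/2,1]$, because $h<0$ on $[1/4,1/2]$. On $[1/2,1]$ we have $G(t)-t\le O(\eps)(1-t)$.
\item[(G3)] $z\mapsto G(z^\beta)$ is increasing and convex on $[0,\infty)$. On each of the three pieces, its second derivative has the sign of $(\beta-1)G'+\beta tG''=\beta-1+O(\eps)$. The slope of $G$ is continuous at $1$, and at $1/4$ it jumps upward by $4\eps(9/10-f(1/4))$.
\end{itemize}

Next, define
\[
\ell(t)=\frac{t(1-t)^2}{(1+t)^2},\qquad g(t)=t-\eta\,\ell(t).
\]
Both $\ell'$ and $t\ell''$ are bounded on $[0,\infty)$. We may therefore fix $\eta\in(0,1]$, depending only on $\beta$, so that $z\mapsto g(z^\beta)$ is increasing and convex. Since $\ell(t)\le t(1-t)$ for $t\le1$ and $\ell(t)\le t-1$ for $t\ge1$, we have
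\begin{equation}\label{eq:g}
\min\{t,1\}^2\le g(t)\le t .
\end{equation}

\paragraph{Step 2: the strategies.} Producers $4,\dots,P$ play $0$.

Producer 3, the specialist, plays $0$ with probability $4/5$. Otherwise it draws $X$ uniformly from $[0,1]$ and lets $(\xi_1,\xi_2,\xi_3)$ be a uniformly random permutation of $(X-1,\,X,\,1-2X)$. This is a standard coupling of uniform variables with constant sum (cf.\ \cite{GR}). Each $\xi_i$ is uniform on $[-1,1]$, $\sum_i\xi_i=0$, and $\sum_i\xi_i^2\le2$. The specialist plays
\[
y_i=f^{-1}\Big(\frac{9+\xi_i}{10}\Big)\quad(i\in I),\qquad y_i=0\quad(i\in J).
\]
Let $\Ys$ be the compact set of these vectors. For $i\in I$, the specialist's level has distribution function $R$, where $R=4/5$ on $[0,b]$ and $R=f$ on $[b,1]$. For $y\in\Ys$, equation \eqref{eq:ode} gives
\begin{equation}\label{eq:foc}
\sum_{i\in I}y_iG'(y_i)=\sum_{i\in I}G(y_i).
\end{equation}
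Also $\sqrt{y_i}=(9+\xi_i)/10+O(\eps)$, so $h(y_i)=(9+2\xi_i-11\xi_i^2)/1000+O(\eps)$. Summing and using \eqref{eq:expand},
\begin{equation}\label{eq:surplus}
\sum_{i\in I}\big(G(y_i)-y_i\big)\ge\frac{\eps}{200}-O(\eps^2)>0\qquad(y\in\Ys).
\end{equation}

To define the generalists, let $F(t)=t/R(t)$ on $[0,1]$, and $F=1$ on $[1,\infty)$. Thus $F(t)=5t/4$ on $[0,b]$ and $F=\sqrt G$ on $[b,1]$. On $[0,1]$ this is a continuous, strictly increasing distribution function with $F(t)\ge t$. Each of producers 1 and 2 independently draws $s$ uniformly from $[0,1/3]$, lets $(q_1,q_2,q_3)$ be a uniformly random permutation of $(s,\,s+\frac13,\,s+\frac23)$, and plays
\[
y_i=F^{-1}(q_i),\qquad y_{i+3}=q_i\qquad(i\in I).
\]
Let $\Yg$ be the compact set of these vectors. Each $q_i$ is uniform on $[0,1]$, and $F^{-1}(q_i)\le q_i$. The middle value $q=s+1/3$ is at most $2/3<F(b)$, so $F^{-1}(q)=4q/5$. Therefore
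\begin{equation}\label{eq:tilt}
\sum_{i\in J}y_i-\sum_{i\in I}y_i\ge\frac1{15}\qquad(y\in\Yg).
\end{equation}

\begin{claim}\label{cl:rev}
Against this profile, consider a producer who plays an arbitrary $y\in\bR^6_{\ge0}$.
\begin{enumerate}
\item Any producer other than the specialist wins at most $\sum_iy_i$ users in expectation. Equality holds for a generalist when $y\in\Yg$.
\item The specialist wins at most $\sum_{i\in I}G(y_i)+\sum_{i\in J}g(y_i)$ users in expectation. Equality holds when $y\in\Ys\cup\{0\}$.
\end{enumerate}
\end{claim}

\begin{proof}
Every producer faces at least one generalist, so a level of zero wins with probability zero. Ties at positive levels have probability zero. A generalist wins user $i$ with probability $\min\{y_i,1\}$, using $F(t)R(t)=t$ for $i\in I$. Producers $4,\dots,P$ face one more opponent and do no better.

The specialist wins $i\in J$ with probability $\min\{y_i,1\}^2\le g(y_i)$, and wins $i\in I$ with probability $F(y_i)^2$. We have $F^2=G$ on $\{0\}\cup[b,1]$, and $F^2=1\le G$ on $[1,\infty)$. On $[1/4,b]$, the bound $f\le4/5$ gives $G(t)=t^2/f(t)^2\ge(5t/4)^2=F(t)^2$. This inequality extends to $[0,1/4]$, where $G$ is linear and $F^2$ is convex.
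\end{proof}

\paragraph{Step 3: a cost that supports the strategies.} For $y\in\bR^6_{\ge0}$, define
\[
\Gamma(y)=\sup_{\lambda>0}\frac1\lambda\bigg(\sum_{i\in I}G(\lambda y_i)+\sum_{i\in J}g(\lambda y_i)\bigg),\qquad
C_0(y)=\max\Big\{\sum_iy_i,\ \Gamma(y)\Big\}.
\]
By (G2) and \eqref{eq:g}, $C_0$ is finite. It is positively homogeneous of degree one, and it is at least each of the two bounds in Claim~\ref{cl:rev}. Let $\delta=\eps^{3/2}$, and let $y^\circ$ have coordinates $1-\delta$ on $I$ and $1+\delta$ on $J$.

\begin{claim}\label{cl:cost}
\leavevmode
\begin{enumerate}
\item $C_0(y)=\sum_{i\in I}G(y_i)$ for $y\in\Ys$.
\item $C_0(y)=\sum_iy_i$ for $y\in\Yg$.
\item $C_0(y^\circ)=6+O(\eps^2)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $y\in\Ys$. If $\lambda\ge1/2$, then $\lambda y_i\ge b/2>1/4$ for $i\in I$. By (G1) and \eqref{eq:foc},
\[
\sum_{i\in I}G(\lambda y_i)\le\sum_{i\in I}\big(G(y_i)+(\lambda-1)y_iG'(y_i)\big)=\lambda\sum_{i\in I}G(y_i).
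\]
If $\lambda<1/2$, the same bound follows from (G2) and \eqref{eq:surplus}. So $\Gamma(y)=\sum_{i\in I}G(y_i)$, which exceeds $\sum_iy_i$ by \eqref{eq:surplus}.

Let $y\in\Yg$. We must show that, for all $\lambda>0$,
\[
\sum_{i\in I}\big(G(\lambda y_i)-\lambda y_i\big)\le\eta\sum_{i\in J}\ell(\lambda y_i).
\]
By (G2), the left side is nonpositive when $\lambda<1/2$, and is always at most $O(\eps)$. When $\lambda\ge1/2$, the two largest numbers $\lambda y_i$ with $i\in J$ are at least $1/6$ and differ by at least $1/6$. One of them therefore lies in $\{t\ge1/6:|t-1|\ge1/12\}$, where $\ell$ is bounded below by a positive absolute constant. The inequality follows for small $\eps$.

Finally, the coordinates of $y^\circ$ sum to $6$. With $t=\lambda(1-\delta)$ and $t'=\lambda(1+\delta)$,
\[
\Gamma(y^\circ)-6=\sup_{\lambda>0}\frac3\lambda\big(G(t)-t-\eta\,\ell(t')\big).
\]
The expression in parentheses is nonpositive unless $t\in[1/2,1]$. In that case $\lambda$ and $t'$ lie in $[1/2,2]$, so $1-t\le|1-t'|+4\delta$ and $\ell(t')\ge\frac29(1-t')^2$. By (G2), the expression is at most
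\[
O(\eps)\,|1-t'|+O(\eps\delta)-\tfrac29\eta\,(1-t')^2\le O(\eps^2).\qedhere
\]
\end{proof}

By Claims~\ref{cl:rev} and \ref{cl:cost}, the profile is a Nash equilibrium with zero profits under the cost $C_0$. It remains an equilibrium under any cost $C\ge C_0$ that agrees with $C_0$ on $\Yg\cup\Ys\cup\{0\}$. We use this freedom to place $\beta$ strictly below the threshold.

\paragraph{Step 4: the unused genre.} Let $y^*=6y^\circ/C_0(y^\circ)$, so that $C_0(y^*)=6$. By Claim~\ref{cl:cost},
\[
1/y_i^*=1+\delta+O(\eps^2)\quad(i\in I),\qquad 1/y_i^*=1-\delta+O(\eps^2)\quad(i\in J).
\]
Combining this with Claim~\ref{cl:cost}, \eqref{eq:tilt}, and \eqref{eq:surplus}, we obtain
\[
C_0(y)-\sum_i\frac{y_i}{y_i^*}\ \ge\
\begin{cases}
\delta/15-O(\eps^2),&y\in\Yg,\\
\eps/200-O(\delta),&y\in\Ys.
\end{cases}
\]
Since $\delta=\eps^{3/2}$, we can now fix $\eps$ so small that
\begin{equation}\label{eq:gap}
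\sum_i\frac{y_i}{y_i^*}\le C_0(y)-\frac\delta{20}\qquad(y\in\Yg\cup\Ys).
\end{equation}
For $r>1$, let
\[
C_r(y)=6\bigg(\frac16\sum_i\Big(\frac{y_i}{y_i^*}\Big)^r\bigg)^{1/r}.
\]
As $r\downarrow1$, this converges to $\sum_iy_i/y_i^*$ uniformly on $[0,1]^6$. By \eqref{eq:gap}, we can fix $r>1$ with $C_r\le C_0$ on $\Yg\cup\Ys$. Set $C=\max\{C_0,C_r\}$. Then $C=C_0$ on $\Yg\cup\Ys\cup\{0\}$, and $C(y^*)=6$.

\paragraph{Step 5: the norm.} For $p\in\bR^6$, define
\[
\|p\|=C\big(|p_1|^\beta,\dots,|p_6|^\beta\big)^{1/\beta}.
\]
The function $\|p\|^\beta$ is convex in $p$, since it is the maximum of three convex functions. Two of them are $\beta$th powers of weighted $\ell_\beta$ and $\ell_{r\beta}$ norms. The third comes from $\Gamma$ and is a supremum of convex functions, by (G3) and the choice of $\eta$. The function $\|p\|^\beta$ is also even, positively homogeneous of degree $\beta$, and positive away from the origin. Thus $\|\cdot\|$ is the gauge of a symmetric convex body, and so it is a norm.

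The production cost under this norm is $C(y)$, so the profile of Step 2 is a Nash equilibrium. It is specialized, because the specialist's nonzero content has value zero to all users in $J$, while the generalists' content does not.

It remains to bound the threshold. Let $p_i^*=(y_i^*/6)^{1/\beta}$, so that $\|p^*\|=1$. For every $p\ge0$ with levels $y$,
\[
\frac16\sum_i\Big(\frac{p_i}{p_i^*}\Big)^{r\beta}=C_r(y)^r\le\|p\|^{r\beta}.
\]
By Lemma~\ref{lem:threshold}, $\Gs=\{p^*\}$ and $\beta^*\ge r\beta>\beta$. Finally, every positive multiple $y$ of $y^*$ satisfies $\sum_iy_i/y_i^*=C_0(y)$. By \eqref{eq:gap}, no producer creates content of genre $p^*$. This completes the proof of Theorem~\ref{thm:asym}.\qed

\end{document}
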